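\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ptl}{\partial}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\gx}{\boldsymbol{X}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\gk}{\mathbf{K}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\LA}{\mathcal{L}^A}
\newcommand{\LB}{\mathcal{L}^B}
\newcommand{\Le}{\mathcal{L}_\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vt}{\vartheta_\sharp}

\title{A short proof of Dirac wave packet dynamics\\ in slowly modulated photonic graphene}
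\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Electromagnetic waves in photonic graphene obey a two dimensional wave equation with a honeycomb material weight. Xie and Zhu proved that, under a weak modulation of the weight on the scale $\eps^{-1}$, wave packets at a Dirac point follow a Dirac equation with a varying mass for times of order $\eps^{-1}$, with an error $\mathcal O(\eps^{1-\nu})$ in every Sobolev norm for every $\nu>0$. We give a short proof of their theorem that does not use the Bloch decomposition. It applies the Fredholm alternative on one period cell twice: at the Dirac energy to build a corrector, and at energy zero to bound the wave propagator. The proof gives the sharp error $\mathcal O(\eps)$ and also covers parity-breaking modulations.
\end{abstract}

\section{Introduction}

We study the planar wave equation
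\begin{equation}\label{wave}
\ptl_t^2\psi+\Le\psi=0,\qquad \Le=-\nabla\cdot\big(W_\eps(\bx)\nabla\big),\qquad W_\eps(\bx)=A(\bx)+\eps\kappa(\eps\bx)B(\bx),
\end{equation}
for small $\eps>0$. The periodic matrix $A$ describes a honeycomb medium, and the term $\eps\kappa(\eps\bx)B(\bx)$ modulates it, for example across a domain wall. The hypotheses are stated in Section \ref{sec:prelim}.

Let $(\gk_*,E_D)$ be a Dirac point of $\LA=-\nabla\cdot(A\nabla)$, with eigenfunctions $\Phi_1,\Phi_2$, and put $\omega=\sqrt{E_D}$. Given envelopes $\alpha_{10},\alpha_{20}$, we impose
\begin{equation}\label{ini}
\psi(\bx,0)=\eps\big[\alpha_{10}(\eps\bx)\Phi_1(\bx)+\alpha_{20}(\eps\bx)\Phi_2(\bx)\big],\qquad \ptl_t\psi(\bx,0)=i\omega\,\psi(\bx,0).
\end{equation}
We define the error $\eta$ by
\begin{equation}\label{form}
\psi(\bx,t)=e^{i\omega t}\eps\big[\alpha_1(\eps\bx,\eps t)\Phi_1(\bx)+\alpha_2(\eps\bx,\eps t)\Phi_2(\bx)\big]+\eta(\bx,t),
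\end{equation}
where $\balpha=(\alpha_1,\alpha_2)^T$ solves, in the slow variables $\gx=\eps\bx$ and $T=\eps t$, the Dirac equation with a varying mass
\begin{equation}\label{dirac}
\left\{
\begin{aligned}
2i\omega\,\ptl_T\alpha_1-v_F\big(i\ptl_{X_1}-\ptl_{X_2}\big)\alpha_2+\vt\kappa(\gx)\alpha_1&=0,\\
2i\omega\,\ptl_T\alpha_2-v_F\big(i\ptl_{X_1}+\ptl_{X_2}\big)\alpha_1-\vt\kappa(\gx)\alpha_2&=0,
\end{aligned}
\right.
\qquad \alpha_j(\gx,0)=\alpha_{j0}(\gx).
\end{equation}
The main theorem of Xie and Zhu \cite[Theorem 4.1]{XZ} states that, for Schwartz envelopes and any $s\ge0$, $\rho>0$, $0<\nu<1$,
\begin{equation}\label{xz}
\sup_{0\le t\le\rho/\eps}\|\eta(\cdot,t)\|_{H^s(\R^2)}\le C\eps^{1-\nu}.
\end{equation}
Theorem \ref{main} below gives \eqref{xz} with $\nu=0$.

Our proof starts from the classical two-scale method \cite{BLP}. One corrector yields an approximate solution whose residual is $\mathcal O(\eps^2)$ and whose initial data are off by $\mathcal O(\eps)$. For a Schr\"odinger equation, unitarity would now give the $L^2$ estimate. For \eqref{wave} it does not. The propagator $\sin(t\sqrt{\Le})/\sqrt{\Le}$ has norm $t\sim\eps^{-1}$, so the same reasoning gives only $\eta=\mathcal O(1)$. The observation that removes this loss is that the propagator only has to act on wave packets of quasi-momentum $\gk_*$. Since $\LA$ is invertible on $\gk_*$-pseudo-periodic functions, every such packet can be written as
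\begin{equation}\label{idea}
f=\Le g+\eps h
\end{equation}
with packets $g$ and $h$. The factor $\Le$ cancels the singularity of $1/\sqrt{\Le}$, and the factor $\eps$ cancels $t$. Duhamel's formula then finishes the proof.

Dirac points of honeycomb Schr\"odinger operators were constructed by Fefferman and Weinstein \cite{FW12}, who then justified the massless Dirac dynamics \cite{FW14}. Lee-Thorp, Weinstein and Zhu \cite{LWZ} constructed Dirac points and edge states for $\LA$ and its domain wall modulations, motivated by the proposal of Haldane and Raghu \cite{HR}. The only earlier proof of \eqref{xz} known to us is the one in \cite{XZ}, which follows the strategy of \cite{FW14}. It expands $\eta$ in Bloch modes and estimates five spectral regions separately, using Poisson summation, Weyl's law and the expansion of the Bloch modes near the cone. It then handles the modulation with a Riesz transform bound and Gronwall's inequality. None of these steps is needed here. For the wave equation in periodic media without modulation, Ammari, Fu and Jing \cite{AFJ} adapted the strategy of \cite{FW14} to high contrast, and Ammari, Fu and Li \cite{AFL} treated positive-frequency packets at threefold crossings.

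We claim no novelty for the corrector. It has been used for Bloch wave packets of modulated wave equations by Allaire, Palombaro and Rauch \cite{APR}, for Dirac points of nonlinear Schr\"odinger equations by Arbunich and Sparber \cite{AS} and by Xie and Zhu \cite{XZ2}, and for tight-binding models by Bal, Cazeaux, Massatt and Quinn \cite{BCMQ}. It is also known that a source in derivative form improves $L^2$ estimates for waves. This is used in long-time homogenization \cite{DGR}, and in \cite{XZ} for the modulation term. Our contribution is to apply the decomposition \eqref{idea} to all error terms at once, with the propagator of the full modulated operator.

Section \ref{sec:prelim} collects the hypotheses and standard elliptic facts, and Section \ref{sec:dirac} solves \eqref{dirac}. Section \ref{sec:main} deduces the main theorem from two propositions, which are proved in Section \ref{sec:proofs}. Appendix \ref{app:free} treats longer times when $\kappa\equiv0$. Appendix \ref{app:coef} verifies the known formulas for the coefficients of \eqref{dirac}.

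\medskip
We use the following notation.
\begin{enumerate}
\item $\Lambda$ is the equilateral triangular lattice, $\Omega$ is a period cell, and $\Lambda^*$ is the dual lattice.
\item $L^2_{\bk}$ and $C^\infty_{\bk}$ consist of the locally square integrable, respectively smooth, functions with $p(\bx+\bv)=e^{i\bk\cdot\bv}p(\bx)$ for all $\bv\in\Lambda$. The inner product is $\langle p,q\rangle_\Omega=\int_\Omega\overline p\,q\,d\bx$.
\item $H^s=H^s(\R^2)$ and $H^\infty=\bigcap_sH^s$. Functions in $C_b^\infty(\R^2)$ are bounded together with all their derivatives.
\item Repeated indices $j,k,l\in\{1,2\}$ are summed, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Constants $C$ never depend on $\eps$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Honeycomb structured material weight and Dirac points}

\begin{assum}\label{assum}
The function $\kappa\in C_b^\infty(\R^2)$ is real. The $2\times2$ matrices $A(\bx)$ and $B(\bx)$ are smooth, Hermitian and $\Lambda$-periodic, $A(\bx)$ is positive definite, and
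\[
\overline{A(-\bx)}=A(\bx),\qquad \overline{B(-\bx)}=-B(\bx).
\]
\end{assum}

These hypotheses are weaker than those of \cite{XZ}. There $A$ is also invariant under rotation by $2\pi/3$, a symmetry that produces Dirac points but is not used below. Moreover $B$ is there even and purely imaginary, which excludes the parity-breaking case of a real odd $B$.

\begin{definition}\label{def:dirac}
A pair $(\gk_*,E_D)$ with $\gk_*\notin\Lambda^*$ and $E_D>0$ is a Dirac point of $\LA$ if the following hold.
\begin{enumerate}
\item[(1)] $E_D$ is a double eigenvalue of $\LA$ on $L^2_{\gk_*}$, with orthonormal eigenfunctions $\Phi_1(\bx)$ and $\Phi_2(\bx)=\overline{\Phi_1(-\bx)}$.
\item[(2)] For some $v_F>0$, the two eigenvalues of $\LA$ on $L^2_{\gk_*+\bxi}$ near $E_D$ are $E_D\pm v_F|\bxi|+\mathcal O(|\bxi|^2)$ as $\bxi\to0$.
\end{enumerate}
\end{definition}

The condition $\gk_*\notin\Lambda^*$ is part of the setting of \cite{XZ}. The Dirac points there lie at the vertices of the Brillouin zone, and Section 5 of that paper uses $|\gk_*|>0$.

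Let $\LB=-\nabla\cdot(B\nabla)$, and let $\cA=(\cA_1,\cA_2)$ be the pair of symmetric operators
\[
\cA_kp=-i\big(A_{kl}\ptl_lp+\ptl_l(A_{lk}p)\big).
\]
The next identities come from \cite{LWZ}. We prove them in Appendix \ref{app:coef}.

\begin{proposition}\label{prop:coef}
After multiplying $\Phi_1,\Phi_2$ by conjugate phases, and exchanging them if necessary,
\begin{equation}\label{coef}
\big(\langle\Phi_l,\bxi\cdot\cA\Phi_j\rangle_\Omega\big)_{l,j}=v_F\begin{pmatrix}0&\xi_1+i\xi_2\\ \xi_1-i\xi_2&0\end{pmatrix},\qquad
\big(\langle\Phi_l,\LB\Phi_j\rangle_\Omega\big)_{l,j}=\vt\sigma_3
\end{equation}
for all $\bxi\in\R^2$, where $\vt=\langle\Phi_1,\LB\Phi_1\rangle_\Omega\in\R$.
\end{proposition}

As in \cite{XZ}, the eigenfunctions are normalized in this way from now on.

\subsection{Standard elliptic theory}

\emph{On the cell.} The operator $\LA$ is elliptic and self-adjoint on $L^2_{\gk_*}$, with compact resolvent. The Fredholm alternative and elliptic regularity give, for $\mu\in\R$ and $p\in C^\infty_{\gk_*}$,
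\begin{equation}\label{fredholm}
p\perp\ker(\LA-\mu)\quad\Longrightarrow\quad p=(\LA-\mu)q\ \text{ for some }q\in C^\infty_{\gk_*}.
\end{equation}

\emph{On the plane.} Fix $\eps_0\in(0,1]$ so small that $W_\eps$ is uniformly positive definite for $0<\eps\le\eps_0$. Each derivative of $W_\eps$ is bounded uniformly in $\eps$. Hence $\Le$ is self-adjoint and nonnegative on $L^2(\R^2)$, the domain of $\Le^m$ is $H^{2m}$, and
\begin{equation}\label{elliptic}
\|u\|_{H^{2m}}\le C_m\|(1+\Le)^mu\|_{L^2},\qquad m=0,1,2,\dots
\end{equation}
Indeed, \eqref{elliptic} is an iteration of $\|u\|_{H^{n+1}}\le C\|(1+\Le)u\|_{H^{n-1}}$. That estimate follows for $n=0$ by testing with $u$, and for larger $n$ by taking difference quotients of the equation, as in \cite[Section 6.3]{Evans}.

Using the spectral theorem, set
\[
\mathsf C(t)=\cos\big(t\sqrt{\Le}\big),\qquad \mathsf S(t)=\frac{\sin(t\sqrt{\Le})}{\sqrt{\Le}}.
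\]
For data in $H^\infty$ and $G\in C(\R;H^\infty)$, the equation $(\ptl_t^2+\Le)w=G$ has a unique solution in $C(\R;H^2)\cap C^2(\R;L^2)$, namely
\begin{equation}\label{duhamel}
w(t)=\mathsf C(t)w(0)+\mathsf S(t)\ptl_tw(0)+\int_0^t\mathsf S(t-\tau)G(\tau)\,d\tau.
\end{equation}

\section{Dirac equation with a varying mass}\label{sec:dirac}

We need only smoothness of the envelopes, and no weighted estimates.

\begin{proposition}\label{prop:dirac}
For $\alpha_{10},\alpha_{20}\in H^\infty$, the system \eqref{dirac} has a unique solution $\balpha\in C^\infty(\R;H^\infty)$.
\end{proposition}

\begin{proof}
The system reads
\[
\ptl_T\balpha=\mathcal D_0\balpha+\frac{i\vt}{2\omega}\kappa\,\sigma_3\balpha,\qquad \mathcal D_0=\frac{v_F}{2\omega}\big(\sigma_1\ptl_{X_1}-\sigma_2\ptl_{X_2}\big).
\]
The symbol of $\mathcal D_0$ is skew-Hermitian, so $e^{T\mathcal D_0}$ is a unitary group on every $H^n$. Multiplication by $\kappa$ is bounded on $H^n$. Picard iteration therefore gives a unique global solution in $C(\R;H^n)$ for each $n$. The equation then gives all derivatives in $T$.
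\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{main}
Let Assumption \ref{assum} hold, and let $(\gk_*,E_D)$ be a Dirac point of $\LA$. Let $\alpha_{10},\alpha_{20}\in H^\infty$, for instance Schwartz functions, and let $\balpha$ solve \eqref{dirac}. Then for $0<\eps\le\eps_0$ the problem \eqref{wave}, \eqref{ini} has a unique solution. For every $s\ge0$ and $\rho>0$, the error in \eqref{form} satisfies
\begin{equation}\label{result}
\sup_{0\le t\le\rho/\eps}\|\eta(\cdot,t)\|_{H^s(\R^2)}\le C\eps,
\end{equation}
with $C$ independent of $\eps$.
\end{theorem}

All error terms will belong to one class of functions. A \emph{profile} is a finite sum
\[
U(\gx,T,\bx)=\sum_ra_r(\gx,T)p_r(\bx),\qquad a_r\in C^\infty(\R;H^\infty),\quad p_r\in C^\infty_{\gk_*},
\]
that does not depend on $\eps$. We write
\[
[U](\bx,t)=\eps\,U(\eps\bx,\eps t,\bx).
\]
A \emph{packet} is a family $[U_0]+\eps[U_1]+\dots+\eps^N[U_N]$, indexed by $\eps\in(0,\eps_0]$, where the $U_n$ are profiles. Let $\cW$ be the space of packets. The product rule gives
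\begin{equation}\label{rules}
\begin{gathered}
\ptl_t[ap]=\eps[(\ptl_Ta)p],\qquad \ptl_{x_k}[ap]=[a\,\ptl_kp]+\eps[(\ptl_{X_k}a)p],\\
(W_\eps)_{kl}[ap]=[a\,A_{kl}p]+\eps[\kappa a\,B_{kl}p].
\end{gathered}
\end{equation}
Hence $\ptl_t\cW\subset\eps\cW$, and both $\ptl_{x_k}$ and $\Le$ map $\cW$ into itself. In two dimensions $\|\eps a(\eps\,\cdot)\|_{L^2}=\|a\|_{L^2}$, and every $p\in C^\infty_{\gk_*}$ is bounded. Applying this to a packet and to its derivatives, we get
\begin{equation}\label{bounded}
\sup_{0\le t\le\rho/\eps}\|f(t)\|_{H^s}\le C\qquad\text{for each }f\in\cW,\ s\ge0,\ \rho>0.
\end{equation}

The leading term in \eqref{form} is $e^{i\omega t}u_0$, where $u_0=[\alpha_j\Phi_j]\in\cW$. The theorem follows from two propositions.

\begin{proposition}[Corrector]\label{prop:corr}
There are $u_1,f\in\cW$ such that
\[
(\ptl_t^2+\Le)\big(e^{i\omega t}(u_0+\eps u_1)\big)=\eps^2e^{i\omega t}f.
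\]
\end{proposition}

\begin{proposition}[Stability]\label{prop:stab}
For each $f\in\cW$, $s\ge0$ and $\rho>0$, there is a constant $C$ such that
\[
\|\mathsf C(t)f(\tau)\|_{H^s}+\|\mathsf S(t)f(\tau)\|_{H^s}\le C\qquad\text{for all }t,\tau\in[0,\rho/\eps].
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness of $\psi$ were recalled in \eqref{duhamel}. Take $u_1$ and $f$ from Proposition \ref{prop:corr}, and put
\[
w=\psi-e^{i\omega t}(u_0+\eps u_1),\qquad z=i\omega u_1+\ptl_tu_1+\eps^{-1}\ptl_tu_0.
\]
Then $z\in\cW$, because $\ptl_t\cW\subset\eps\cW$. By \eqref{ini} we have $\psi(0)=u_0(0)$ and $\ptl_t\psi(0)=i\omega u_0(0)$, so
\[
w(0)=-\eps u_1(0),\qquad \ptl_tw(0)=-\eps z(0),\qquad (\ptl_t^2+\Le)w=-\eps^2e^{i\omega t}f.
\]
Formula \eqref{duhamel} becomes
\begin{equation}\label{w}
w(t)=-\eps\,\mathsf C(t)u_1(0)-\eps\,\mathsf S(t)z(0)-\eps^2\int_0^te^{i\omega\tau}\,\mathsf S(t-\tau)f(\tau)\,d\tau.
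\end{equation}
By Proposition \ref{prop:stab}, $\|w(t)\|_{H^s}\le C(\eps+\eps^2t)\le C\eps$ for $0\le t\le\rho/\eps$. Since $\eta=w+\eps e^{i\omega t}u_1$, the bound \eqref{bounded} gives \eqref{result}.
\end{proof}

\noindent\textbf{Remark.} The rate $\eps$ cannot be improved when $\ptl_T\balpha(\cdot,0)\ne0$. We have $\eta(0)=0$ and $\ptl_t\eta(0)=-\eps[\ptl_T\alpha_j\Phi_j](0)$. Averaging the periodic functions $\overline{\Phi_l}\Phi_j$ gives
\[
\eps^{-1}\|\ptl_t\eta(0)\|_{L^2}\to|\Omega|^{-1/2}\|\ptl_T\balpha(\cdot,0)\|_{L^2}>0\qquad(\eps\to0).
\]
Proposition \ref{prop:corr} and \eqref{result} with $s=2$ give $\|\ptl_t^2\eta(t)\|_{L^2}\le C\eps$ for $0\le t\le1$. By Taylor's formula, $\|\eta(t_0)\|_{L^2}\ge c\eps$ for some fixed $t_0,c>0$ and all small $\eps$.

\section{Proof of Propositions \ref{prop:corr} and \ref{prop:stab}}\label{sec:proofs}

Both proofs use one expansion. Apply the rules \eqref{rules} to $\Le=-\ptl_{x_k}(W_\eps)_{kl}\ptl_{x_l}$ and collect the terms of order $1$ and $\eps$:
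\begin{equation}\label{expand}
\Le[ap]\in[a\,\LA p]+\eps\big[-i\nabla_{\gx}a\cdot\cA p+\kappa a\,\LB p\big]+\eps^2\cW.
\end{equation}

\subsection{Proof of Proposition \ref{prop:corr}}

We have $(\ptl_t^2+\Le)(e^{i\omega t}u)=e^{i\omega t}\cM u$, where $\cM=\ptl_t^2+2i\omega\ptl_t+\Le-E_D$. By \eqref{rules} and \eqref{expand},
\begin{equation}\label{M}
\cM[ap]\in[a\,(\LA-E_D)p]+\eps\big[2i\omega(\ptl_Ta)p-i\nabla_{\gx}a\cdot\cA p+\kappa a\,\LB p\big]+\eps^2\cW.
\end{equation}
Since $\LA\Phi_j=E_D\Phi_j$, it follows that $\cM u_0\in\eps[F]+\eps^2\cW$ with the profile
\[
F=2i\omega(\ptl_T\alpha_j)\Phi_j-i\nabla_{\gx}\alpha_j\cdot\cA\Phi_j+\kappa\alpha_j\,\LB\Phi_j.
\]
By \eqref{coef}, the products $\langle\Phi_1,F(\gx,T,\cdot)\rangle_\Omega$ and $\langle\Phi_2,F(\gx,T,\cdot)\rangle_\Omega$ are the two left-hand sides of \eqref{dirac}, so they vanish.

Write $F=\sum_ra_rp_r$, and let $P$ be the orthogonal projection of $L^2_{\gk_*}$ onto $\operatorname{span}\{\Phi_1,\Phi_2\}$. We have just shown that $PF=0$, so $F=\sum_ra_r(1-P)p_r$. By \eqref{fredholm} with $\mu=E_D$, there are $q_r\in C^\infty_{\gk_*}$ with $(\LA-E_D)q_r=(1-P)p_r$. Set
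\[
u_1=-\sum_r[a_rq_r].
\]
Then \eqref{M} gives $\cM u_1\in-[F]+\eps\cW$. Hence $\cM(u_0+\eps u_1)\in\eps^2\cW$. \qed

\subsection{Proof of Proposition \ref{prop:stab}}

The operator $(1+\Le)^m$ maps $\cW$ into itself and commutes with $\mathsf C(t)$ and $\mathsf S(t)$. By \eqref{elliptic} with $2m\ge s$, it is therefore enough to treat $s=0$. The bound for $\mathsf C(t)$ then follows from $|\cos|\le1$ and \eqref{bounded}.

For $\mathsf S(t)$, note that $\LA$ has trivial kernel on $L^2_{\gk_*}$. Indeed, $\langle q,\LA q\rangle_\Omega=0$ forces $q$ to be constant, and a nonzero constant is not in $L^2_{\gk_*}$ because $\gk_*\notin\Lambda^*$. By \eqref{fredholm} with $\mu=0$, every $p\in C^\infty_{\gk_*}$ equals $\LA q$ for some $q\in C^\infty_{\gk_*}$. Then \eqref{expand} shows that $[ap]\in\Le[aq]+\eps\cW$. By linearity, every $f\in\cW$ can be written as
\begin{equation}\label{split}
f=\Le g+\eps h,\qquad g,h\in\cW.
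\end{equation}
For $\lambda,t\ge0$ we have $|\sqrt\lambda\sin(t\sqrt\lambda)|\le1+\lambda$ and $|\sin(t\sqrt\lambda)/\sqrt\lambda|\le t$. The spectral theorem gives
\begin{equation}\label{key}
\|\mathsf S(t)f(\tau)\|_{L^2}\le\|(1+\Le)g(\tau)\|_{L^2}+\eps t\,\|h(\tau)\|_{L^2}.
\end{equation}
Both $(1+\Le)g$ and $h$ are packets, and $\eps t\le\rho$. So the right-hand side is bounded, by \eqref{bounded}. \qed

\medskip
The proof of Theorem \ref{main} is complete.

\appendix

\section{Appendix: Longer times without modulation}\label{app:free}

For $\kappa\equiv0$, Appendix A of \cite{XZ} gives the error $\mathcal O(\eps^{\nu/2})$ up to time $\rho\eps^{-2+\nu}$. The argument above improves this as well.

\begin{theorem}
In the setting of Theorem \ref{main}, let $\kappa\equiv0$. Then for $s\ge0$, $\rho>0$ and $0<\nu<1$,
\[
\sup_{0\le t\le\rho\eps^{-2+\nu}}\|\eta(\cdot,t)\|_{H^s}\le C\eps^\nu.
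\]
\end{theorem}

\begin{proof}
Now $\balpha=e^{T\mathcal D_0}\balpha(\cdot,0)$, so every derivative of $\balpha$ is bounded in $L^2$ uniformly for $T\in\R$. Restrict the envelopes $a_r$ in the definition of $\cW$ to functions with this property. All the constructions above stay within this class, and \eqref{bounded} holds uniformly for $t\ge0$. Applying \eqref{split} a second time, to $h$, gives $\cW\subset\Le\cW+\eps^2\cW$. As in \eqref{key}, we obtain $\|\mathsf S(t)f(\tau)\|_{H^s}\le C(1+\eps^2t)$ for all $t,\tau\ge0$. Then \eqref{w} yields $\|\eta(t)\|_{H^s}\le C(\eps+\eps^2t)(1+\eps^2t)$, which implies the claim.
\end{proof}

\section{Appendix: Proof of Proposition \ref{prop:coef}}\label{app:coef}

The map $\Theta p(\bx)=\overline{p(-\bx)}$ is an antiunitary involution of $L^2_{\gk_*}$ that exchanges $\Phi_1$ and $\Phi_2$. Assumption \ref{assum} gives $\Theta\cA_k\Theta=\cA_k$ and $\Theta\LB\Theta=-\LB$. If $Q$ is symmetric and $\Theta Q\Theta=\pm Q$, then $\langle\Theta p,Q\Theta q\rangle_\Omega=\pm\langle q,Qp\rangle_\Omega$. The Hermitian matrix $Q_{lj}=\langle\Phi_l,Q\Phi_j\rangle_\Omega$ therefore satisfies
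\begin{equation}\label{sym}
Q_{22}=\pm Q_{11},\qquad Q_{12}=\pm Q_{12}.
\end{equation}
With $Q=\LB$, this is the second identity in \eqref{coef}.

Now take $Q=\bxi\cdot\cA$. For $\delta>0$, the operator $\LA$ on $L^2_{\gk_*+\delta\bxi}$ is unitarily equivalent to
\[
e^{-i\delta\bxi\cdot\bx}\LA e^{i\delta\bxi\cdot\bx}=\LA+\delta Q+\delta^2\,\bxi\cdot A\bxi\qquad\text{on }L^2_{\gk_*}.
\]
By first-order perturbation theory \cite[Chapters II and VII]{Kato}, its two eigenvalues near $E_D$ are $E_D+\delta\mu_\pm+o(\delta)$, where $\mu_\pm$ are the eigenvalues of $(Q_{lj})$. Definition \ref{def:dirac} thus gives $\mu_\pm=\pm v_F|\bxi|$. The trace of $(Q_{lj})$ vanishes, so $Q_{11}=Q_{22}=0$ by \eqref{sym}. The determinant then gives $|Q_{12}|=v_F|\bxi|$.

Since $Q_{12}$ is linear in $\bxi\in\R^2$, this forces $Q_{12}=v_Fe^{i\theta}(\xi_1\pm i\xi_2)$ for a fixed $\theta\in\R$ and a fixed sign. Exchanging $\Phi_1$ and $\Phi_2$ conjugates $Q_{12}$, so we may take the plus sign. Replacing $(\Phi_1,\Phi_2)$ by $(e^{i\theta/2}\Phi_1,e^{-i\theta/2}\Phi_2)$ removes the phase. Both changes preserve $\Phi_2=\Theta\Phi_1$, and hence the second identity. \qed

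\end{document}
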